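\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\pr}{\mathsf P}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\pset}{\mathsf{POS}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\runin}[1]{\medskip\noindent{\bf #1}}

\title{Approximation and Hardness for Minimum-Norm $s$-$t$ Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

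\begin{document}
\maketitle

\begin{abstract}
\noindent
An $s$-$t$ cut in a graph gives rise to a vector, namely the values of the edges that it severs. Minimizing the sum or the maximum of this vector is easy. In {\em minimum-norm $s$-$t$ cut}, the objective is an arbitrary monotone, symmetric norm of the vector. The best guarantee known on graphs with $m$ edges is $O(\log m)$, and it has been open whether a constant factor is possible.

\smallskip
We tie this problem to the balanced-separator problem, and obtain the following results.
\begin{itemize}[noitemsep]
\item Assuming the Small-Set Expansion Hypothesis, minimum-norm $s$-$t$ cut is NP-hard to approximate within {\em any} constant factor, even in undirected graphs.
\item We give an $O\bigl(\sqrt{\log m}\,(\log\log m)^2\bigr)$-approximation in quasi-polynomial time, even in directed graphs. To our knowledge, this is the first sublogarithmic guarantee for the problem.
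\item A quasi-polynomial-time $o\bigl(\sqrt{\log m/\log\log m}\bigr)$-approximation would improve, in quasi-polynomial time, the Arora--Rao--Vazirani bound for balanced separators.
\end{itemize}
We start from the insight of Chakrabarty and Swamy that a symmetric norm is controlled by logarithmically many proxy costs. Our main new tool is a rounding procedure that meets all of these costs at once, by conditioning a semidefinite relaxation and then cutting at many independent thresholds.
\end{abstract}

\section{Introduction}

Many combinatorial problems ask for a set of elements, each carrying a value, and then summarize the chosen values by one number. The usual summaries are the sum and the maximum. Chakrabarty and Swamy~\cite{CS19} proposed allowing any {\em monotone, symmetric norm}. This class contains the $\ell_p$ norms, the norms $\Top_\ell$ that add up the $\ell$ largest entries, and all maxima and nonnegative combinations of these. For load balancing and $k$-clustering, they showed that this generality costs only a constant factor. It is natural to ask whether the same holds for the classical problems whose min-sum versions are solvable exactly.

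In this paper, we answer this question for $s$-$t$ cuts. In {\em minimum-norm $s$-$t$ cut}, we have a graph with $m$ edges, nonnegative edge values, two terminals $s,t$, and a monotone, symmetric norm $f$. We seek a cut separating $s$ from $t$ that minimizes $f$ on the vector of values of the cut edges. Chen, Li, Rabani, and Zhang~\cite{CLRZ25} studied this problem alongside the minimum-norm versions of shortest path and perfect matching. They gave an $O(\log m)$-approximation and showed that the natural linear program has a large integrality gap. They left open whether a constant factor can be achieved. We know of no later algorithm, and of no earlier super-constant hardness result.

\emph{Our main contribution is to show that minimum-norm $s$-$t$ cut behaves like balanced separator: it inherits the hardness of that problem, and in quasi-polynomial time it can be approximated almost as well} (Theorems~\ref{thm:hard} and~\ref{thm:norm}). We list the concrete consequences below.

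\begin{itemize}[leftmargin=12pt,itemsep=2pt]
\item {\bf Hardness.} \emph{Under the Small-Set Expansion Hypothesis (SSEH), there is no polynomial-time constant-factor approximation unless $\mathrm P=\mathrm{NP}$} (Corollary~\ref{cor:sse}). This holds for simple undirected graphs, with $f$ an explicit maximum of constantly many scaled $\Top_\ell$ norms. In contrast, a single $\Top_\ell$ norm can be minimized exactly~\cite{CLRZ25}.

\item {\bf A sublogarithmic approximation.} \emph{We give an $O\bigl(\sqrt{\log m}\,(\log\log m)^2\bigr)$-approximation that runs in time $m^{O(\log^2m)}$} (Theorem~\ref{thm:norm}). The algorithm does not look at $f$ until its last step: it produces a short list of cuts that contains a good cut for every norm. The exponent $1/2$ cannot be lowered without improving, in quasi-polynomial time, the $O(\sqrt{\log n})$ bound of Arora, Rao, and Vazirani~\cite{ARV09} for balanced separators (Corollary~\ref{cor:arv}).

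\item {\bf Multi-budgeted cuts.} Here each edge has $d$ weights, and we want a cut that is cheap under all of them. This is also known as robust, or min-max, $s$-$t$ cut. Adding up the weights gives a $d$-approximation. \emph{We obtain the factor $O\bigl(\sqrt{\log n}\,\log^2(2d)\bigr)$ in time $n^{O(d\log m)}$} on $n$-vertex graphs (Theorem~\ref{thm:budget}).

\item {\bf Multiway cut.} The approximation extends to minimizing the norm of the edge values in an undirected multiway cut (Corollary~\ref{cor:multiway}).
\end{itemize}

\runin{Scope of the results.}
Our negative answer is conditional on SSEH, although the reduction from balanced separator is unconditional. Our algorithm is quasi-polynomial. We do not know whether a ratio of $o(\log m)$ is possible in polynomial time.

\runin{Other related work.}
The framework of~\cite{CS19} has been extended to stochastic costs~\cite{IS20}, nested norms~\cite{DLR23}, and packing problems~\cite{AIS26}. Chen et al.~\cite{CLRZ25} showed that minimum-norm problems on set systems are equivalent to problems with logarithmically many budgets. Our Theorem~\ref{thm:reduce} and Lemma~\ref{lem:converse} are versions of the two directions of that equivalence. We prove them here because we need the second direction with a linear, rather than quadratic, loss.

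Multi-budgeted $s$-$t$ cut is strongly NP-hard with two budgets~\cite{AZ06}. Kasperski and Zieli\'nski~\cite{KZ09} proved super-constant hardness when the number of budgets is unrestricted. Their instances use far more than logarithmically many budgets, so they do not apply to symmetric norms. Quasi-polynomial algorithms are known for robust $s$-$t$ {\em paths}~\cite{LXZ24,MOT24}. These rely on splitting a path at an intermediate vertex, which has no analogue for cuts. Finally, min-max graph partitioning~\cite{BFK14} and norm multiway cut~\cite{CJM23} apply a norm to the boundary sizes of the parts, which is a different objective from ours.

\section{Technical overview and organization}

We outline the main ideas here. Sections~\ref{sec:alg} and~\ref{sec:hard} can be read independently of each other.

\runin{From a norm to few budgets (Section~\ref{sec:reduce}).}
We use three ideas from~\cite{CS19}. A symmetric norm is controlled by the $\Top_\ell$ norms with $\ell$ a power of two. Each of these has a separable proxy cost $\sum_e(c_e-\tau_\ell)^+$. And all the thresholds $\tau_\ell$ can be guessed together in polynomial time. Since a proxy cost is just an edge weighting, we obtain a multi-budgeted cut problem with $d=O(\log m)$ budgets. This bound on $d$ is essential for both our running time and our ratio.

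\runin{The obstacle to a single threshold.}
A fractional cut assigns each vertex a value $x_v\in[0,1]$. Cutting at a random threshold meets every budget in expectation, but this is not enough. Consider a path of $d$ segments, where the $i$th segment consists of many parallel edges of total weight $d$ in the $i$th budget. A random segment has expected cost $1$ in each budget, yet every cut has cost $d$ in some budget.

Now place many light copies of this path side by side, and join the copies by further edges. A good cut must sever different copies at different segments, and it pays for the joining edges when it does so. Thus it has to find a sparse way of splitting the copies into groups. This example drives both the algorithm and the hardness result.

\runin{Conditioning to a diffuse solution (Section~\ref{sec:cond}).}
We solve a semidefinite hierarchy, which also provides a metric on the vertices. We would like different regions of this metric to use independent thresholds. That is not possible if a small ball of undecided vertices carries a large share of the fractional cost. When such a ball exists, we condition on its center, in the spirit of global correlation rounding~\cite{BRS11,GS11,RT12}.

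The difficulty is that conditioning moves the fractional cost itself, possibly onto edges that carried almost none of it before. We therefore use a potential that tracks the cost and the uncertainty together. It shows that $O(d\log m)$ steps eliminate all heavy balls.

\runin{Rounding with independent thresholds (Section~\ref{sec:round}).}
Once no ball is heavy, the structure theorem of~\cite{ARV09} lets us cover almost all undecided vertices by the interiors of light cells. Covers by small sets are used in a similar spirit in~\cite{BFK14}. Each cell chooses its own threshold and pushes the cut forward locally, and we take the union of all these pushes. The cost in each budget is then at most a sum of small independent terms, so it is concentrated. The identity between directed and undirected distances that underlies~\cite{ACMM05} lets us do this in directed graphs.

\runin{Hardness (Section~\ref{sec:hard}).}
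We build the example above with one path for each vertex of a Cartesian power of a given graph. A sparse bisection of the graph spreads the paths over many segments. Conversely, any cut that roughly meets the budgets reveals a sparse cut of the graph. We then encode all the budgets in one symmetric norm.

\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be a directed graph with $n$ vertices, $m\geq4$ edges, and terminals $s,t$. We assume that no non-terminal is isolated, so $n=O(m)$. A {\em cut} is a set $S\subseteq V$ with $s\in S$ and $t\notin S$, and $\delta(S)$ is the set of edges leaving $S$. In an undirected graph, $\delta(S)$ is the set of edges with exactly one end in $S$. Our algorithms handle this case by replacing each edge with two opposite edges. For a weighting $w$ and a set $F$, we write $w(F)=\sum_{e\in F}w(e)$. Also, $z^+=\max\{z,0\}$.

\runin{Minimum-norm cut.}
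Given values $c\in\R_+^E$, let $c[S]$ be the vector that equals $c_e$ on $\delta(S)$ and $0$ elsewhere. A norm $f$ is {\em symmetric} if it is invariant under permuting coordinates, and {\em monotone} if $0\leq u\leq v$ implies $f(u)\leq f(v)$. The goal is to minimize $f(c[S])$, given a value oracle for $f$.

Let $\Top_\ell(v)$ be the sum of the $\ell$ largest absolute values in $v$, or the sum of all of them if $\ell$ exceeds the dimension. We write $u\preceq\alpha v$ if $\Top_\ell(u)\leq\alpha\Top_\ell(v)$ for all $\ell$. By majorization~\cite{HLP34,CS19}, for nonnegative $u,v$ and every monotone, symmetric norm $f$,
\begin{equation}\label{eq:major}
u\preceq\alpha v\quad\Longrightarrow\quad f(u)\leq\alpha f(v).
\end{equation}

\runin{Multi-budgeted cut.}
The input consists of weightings $w_1,\ldots,w_d:E\to\R_+$. A cut $S$ is {\em $\beta$-feasible} if $w_i(\delta(S))\leq\beta$ for all $i$, and {\em feasible} if it is $1$-feasible. Throughout, $w:=\sum_iw_i$.

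\runin{Two external results.}
The first is used only in the algorithm, and the second only for hardness.

\begin{theorem}[\cite{ARV09}]\label{thm:arv}
There are constants $\gamma,\gamma'>0$ such that the following holds. Let $z_1,\ldots,z_N$ be unit vectors, not necessarily distinct, whose squared distances satisfy the triangle inequality and have average at least $1/6$ over ordered pairs. In randomized polynomial time, we can find $I_1,I_2\subseteq[N]$, each of size at least $\gamma N$, with $\|z_i-z_j\|^2\geq\gamma'/\sqrt{\log N}$ for all $i\in I_1$ and $j\in I_2$.
\end{theorem}

SSEH~\cite{RS10} asserts that for every $\eta>0$ there is a $\nu>0$ for which it is NP-hard to decide whether a regular graph has a set containing a $\nu$-fraction of its vertices with edge expansion at most $\eta$, or whether all such sets have edge expansion at least $1-\eta$.

\begin{theorem}[\cite{RST12}]\label{thm:rst}
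Assume SSEH. There is a constant $\kappa>0$ such that, for arbitrarily small $\varepsilon>0$, it is NP-hard to distinguish the following two cases. The input is an undirected graph with edge weights $\omega$, whose weighted degrees form a probability measure $\pi$.
\begin{enumerate}[(i),nosep]
\item Some vertex set $A$ has $\pi(A)=1/2$ and $\omega(\delta(A))\leq\varepsilon$.
\item Every $A$ with $1/10<\pi(A)<9/10$ has $\omega(\delta(A))\geq\kappa\sqrt\varepsilon$.
\end{enumerate}
\end{theorem}

\section{Reducing minimum-norm cut to multi-budgeted cut}\label{sec:reduce}

In this section we apply the sparsification and the proxy costs of~\cite{CS19} to cuts. The reduction does not depend on the norm.

\begin{theorem}\label{thm:reduce}
In polynomial time, we can construct at most $m^2$ instances of multi-budgeted cut on $G$, each with $d=\lfloor\log_2m\rfloor+1$ budgets, with the following property. For every cut $S^*$ with $c[S^*]\neq0$, there is an instance in which $S^*$ is feasible and every $\beta$-feasible cut $S$ satisfies $c[S]\preceq4(1+\beta)\,c[S^*]$.
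\end{theorem}

\begin{proof}
Let $\pset=\{1,2,4,\ldots,2^{d-1}\}$. We enumerate the sequences $(B_\ell)_{\ell\in\pset}$ in which $B_1$ is a positive edge value and $B_{2\ell}\in\{B_\ell,2B_\ell\}$. There are at most $m\cdot2^{d-1}\leq m^2$ of them. Each one defines an instance with the weightings
\[
w_\ell(e):=\frac{(c_e-B_\ell/\ell)^+}{B_\ell},\qquad\ell\in\pset.
\]
Let $o_1\geq\cdots\geq o_m$ be the entries of $o:=c[S^*]$. Let $B_\ell$ be the least number of the form $2^jo_1$, with $j\geq0$ an integer, that is at least $\Top_\ell(o)$. This sequence is enumerated, because $\Top_{2\ell}(o)\leq2\Top_\ell(o)$. It satisfies $\Top_\ell(o)\leq B_\ell\leq2\Top_\ell(o)$.

For $k\geq\ell$ we have $o_k\leq B_\ell/\ell$. Hence $w_\ell(\delta(S^*))\leq\Top_\ell(o)/B_\ell\leq1$, so $S^*$ is feasible. If $S$ is $\beta$-feasible, then for each $\ell\in\pset$,
\[
\Top_\ell(c[S])\leq\ell\cdot\frac{B_\ell}{\ell}+\sum_{e\in\delta(S)}\Bigl(c_e-\frac{B_\ell}{\ell}\Bigr)^+\leq(1+\beta)B_\ell\leq2(1+\beta)\Top_\ell(o).
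\]
Every $k\in[m]$ lies in $[\ell,2\ell)$ for some $\ell\in\pset$. For this $\ell$, we have $\Top_k(c[S])\leq2\Top_\ell(c[S])$ and $\Top_\ell(o)\leq\Top_k(o)$, which completes the proof.
\end{proof}

\section{The approximation algorithm}\label{sec:alg}

We now prove our algorithmic results. Running times are in expectation, and omit factors polynomial in the input size.

\begin{theorem}[Minimum-norm cut]\label{thm:norm}
There is a randomized algorithm that, given $G$, $s$, $t$ and $c$, runs in time $m^{O(\log^2m)}$ and outputs at most $m^2+1$ cuts. With probability at least $1-1/m$, for every cut $S^*$, some output cut $S$ satisfies
\[
c[S]\preceq\alpha\,c[S^*],\qquad\text{where }\alpha=O\bigl(\sqrt{\log m}\,(\log\log m)^2\bigr).
\]
In that event, for every monotone, symmetric norm $f$, the best output cut is an $\alpha$-approximation.
\end{theorem}

The main work lies in the multi-budgeted problem.

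\begin{theorem}[Multi-budgeted cut]\label{thm:budget}
There is a randomized algorithm running in time $n^{O(d\log m)}$ that, on any instance with a feasible cut, returns an $O\bigl(\sqrt{\log n}\,\log^2(2d)\bigr)$-feasible cut with probability at least $4/5$.
\end{theorem}

\begin{proof}[\bf Proof of Theorem~\ref{thm:norm}]
If some cut has $c[S]=0$, we find one by searching from $s$ along edges of positive value, and add it to the list. For each instance from Theorem~\ref{thm:reduce}, we run the algorithm of Theorem~\ref{thm:budget} $O(\log m)$ times and keep the best cut returned, if any. With probability at least $1-1/m$, this succeeds on all instances that have a feasible cut. The claim follows from Theorem~\ref{thm:reduce}, the bound $d=O(\log m)$, and~\eqref{eq:major}.
\end{proof}

\begin{corollary}\label{cor:multiway}
The same ratio and running time hold, up to constants, for finding an edge set of minimum norm that pairwise separates given terminals $t_1,\ldots,t_k$ in an undirected graph.
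\end{corollary}

\begin{proof}
We use isolating cuts~\cite{DJP94}. Take $k$ copies of the graph. In copy $j$, identify $t_j$ with a common source $s$, and all other terminals with a common sink $t$. A multiway cut with value vector $o$ yields an $s$-$t$ cut that contains at most two copies of each of its edges and no other edges, so its vector is $\preceq2o$. Conversely, the edges having a copy in a given $s$-$t$ cut form a multiway cut, and no $\Top_\ell$ norm increases. Now apply Theorem~\ref{thm:norm} and~\eqref{eq:major}.
\end{proof}

In Section~\ref{sec:sdp} we describe the relaxation and derive Theorem~\ref{thm:budget} from two statements. These are proved in Sections~\ref{sec:cond} and~\ref{sec:round}.

\subsection{Semidefinite programming relaxation}\label{sec:sdp}

We encode a cut by bits $X_v$, where $X_v=1$ means that $v$ is on the side of $t$. An edge $e=(u,v)$ is cut in the event $\cE_e:=\{X_u=0,\ X_v=1\}$.

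A {\em level-$r$ solution} specifies a probability distribution on $\{0,1\}^W$ for every set $W$ of at most $r+3$ vertices, and these distributions agree on common variables. We write $\pr[\cdot]$ for the resulting probabilities. For every assignment $A$ to at most $r$ vertices, including the empty assignment, we require
\begin{align}
&\pr[X_s=0]=\pr[X_t=1]=1,\qquad\pr[\cE_e]=0\ \text{ whenever }\max_iw_i(e)>1,\tag{S1}\label{s1}\\
&\sum_ew_i(e)\,\pr[A\wedge\cE_e]\leq\pr[A]\qquad\text{for all }i\in[d],\tag{S2}\label{s2}\\
&\text{the matrix }\bigl(\pr[A\wedge X_u=X_v]\bigr)_{u,v\in V}\text{ is positive semidefinite}.\tag{S3}\label{s3}
\end{align}
This is a semidefinite program of size $n^{O(r)}$, and every feasible cut gives a solution. For $r\geq1$, conditioning a level-$r$ solution on a value of one variable that has positive probability gives a level-$(r-1)$ solution. As is customary, we suppress the arbitrarily small numerical error in solving the program. We only condition on events of probability at least $1/3$, so this error grows by a factor of at most $3^r$.

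Given a solution, define
\[
x_v:=\pr[X_v=1],\qquad y_e:=\pr[\cE_e],\qquad D(u,v):=\pr[X_u\neq X_v].
\]
Any three variables have a joint distribution, so $D$ satisfies the triangle inequality. By~\eqref{s3}, there are unit vectors $z_v$ with $\|z_u-z_v\|^2=2D(u,v)$. For an edge $e=(u,v)$, the joint distribution of its two ends gives
\begin{equation}\label{eq:dir}
x_v-x_u\leq y_e\qquad\text{and}\qquad x_v-x_u+D(u,v)=2y_e.
\end{equation}

We place the fractional cost of each edge at its tail. For $U\subseteq V$, let
\[
\mu_i(U):=\sum_{e=(u,v):\,u\in U}w_i(e)y_e,\qquad\mu(U):=\sum_i\mu_i(U).
\]
We call $\mu(U)$ the {\em mass} of $U$. By~\eqref{s2}, $\mu_i(V)\leq1$ and $\mu(V)\leq d$. The {\em undecided} vertices form the set $M:=\{v:1/3\leq x_v\leq2/3\}$.

\begin{definition}
A solution is {\em diffuse} if, for every $v\in M$, the ball $\{u\in V:D(u,v)\leq1/9\}$ has mass at most $1$.
\end{definition}

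\begin{lemma}[Conditioning]\label{lem:cond}
Let $r\geq1000\,d(1+\ln m)$. Given a level-$r$ solution, we can compute a diffuse level-$0$ solution in time $n^{O(r)}$.
\end{lemma}

\begin{theorem}[Rounding]\label{thm:round}
There is a randomized polynomial-time algorithm that, given a diffuse level-$0$ solution, returns an $O\bigl(\sqrt{\log n}\,\log^2(2d)\bigr)$-feasible cut with probability at least $4/5$.
\end{theorem}

\begin{proof}[\bf Proof of Theorem~\ref{thm:budget}]
Solve the relaxation at level $r=\lceil1000\,d(1+\ln m)\rceil$. If it has no solution, then there is no feasible cut. Otherwise, apply Lemma~\ref{lem:cond} and then Theorem~\ref{thm:round}.
\end{proof}

\subsection{Conditioning: proof of Lemma~\ref{lem:cond}}\label{sec:cond}

With the convention $0\ln(1/0)=0$, define
\[
\varphi(y,x):=11\,y\ln(1/y)+y(1-x^2),\qquad\Phi:=\sum_{e=(u,v)}w(e)\,\varphi(y_e,x_u).
\]
The second term of $\varphi$ registers that the tail of an edge has become more decided. On its own it is not concave, because conditioning also changes $y_e$. The entropy term compensates for this, as the next claim shows. Its proof is a short calculation, given in Appendix~\ref{app:concave}.

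\begin{claim}\label{clm:concave}
Let $y',x'$ be jointly distributed random variables in $[0,1]$ with means $y,x$. Then
\[
\varphi(y,x)-\E\,\varphi(y',x')\geq\tfrac14\,y\cdot\E(x'-x)^2.
\]
\end{claim}

\begin{claim}\label{clm:range}
Every solution satisfies $0\leq\Phi\leq12\,d(1+\ln m)$.
\end{claim}

\begin{proof}
Clearly $\varphi\geq0$. Since $\ln\frac1{my}\leq\frac1{my}$, we have $y\ln(1/y)\leq y\ln m+1/m$. By~\eqref{s1}, every edge with $y_e>0$ has $w(e)\leq d$. Summing over these edges and using $\sum_ew(e)y_e\leq d$ gives $\Phi\leq11(d\ln m+d)+d$.
\end{proof}

\begin{proof}[\bf Finishing the proof of Lemma~\ref{lem:cond}]
Suppose that the current solution has level at least $1$ and is not diffuse. Let $v\in M$ be the center of a ball $B$ of radius $1/9$ with $\mu(B)>1$. Draw the value of $X_v$ from its marginal and condition on it. The new values $x'_u$ and $y'_e$ have means $x_u$ and $y_e$.

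For $u\in B$, working in the joint distribution of $X_u$ and $X_v$, we have
\[
\Cov(X_u,X_v)=\Var(X_v)-\E\bigl[(X_v-X_u)(X_v-x_v)\bigr]\geq\tfrac29-D(u,v)\geq\tfrac19.
\]
Since $X_v$ takes only two values, $x'_u$ is an affine function of $X_v$. Therefore
\[
\E(x'_u-x_u)^2=\frac{\Cov(X_u,X_v)^2}{\Var(X_v)}\geq\frac4{81}.
\]
By Claim~\ref{clm:concave}, no term of $\Phi$ increases in expectation, and the edges with tail in $B$ give an expected decrease of at least $\mu(B)/81>1/81$. So one of the two values of $X_v$ decreases $\Phi$ by more than $1/81$, and we condition on that value. By Claim~\ref{clm:range}, this can happen at most $972\,d(1+\ln m)<r$ times. The process thus ends with a diffuse solution.
\end{proof}

\subsection{Rounding a diffuse solution: proof of Theorem~\ref{thm:round}}\label{sec:round}

\paragraph{Overview.}
We start with the sink side $\{v:x_v>\theta_0\}$, for some $\theta_0$ slightly above $1/2$. The boundary of this set may be very unbalanced across the budgets. We bury that boundary by adding, for each of many light cells, a neighborhood of the cell's interior with its own random threshold. Apart from a few cheap edges, the final cut consists of the boundaries of these neighborhoods.

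The cells come from the following lemma. Given a partition of $M$ and a number $a>0$, call $u\in M$ {\em padded} if every $v\in M$ with $D(u,v)\leq5a$ lies in the same cell as $u$.

\begin{lemma}\label{lem:partition}
For some $a\leq1/40$ with $1/a=O\bigl(\sqrt{\log n}\,\log(2d)\bigr)$, we can sample in polynomial time a partition of $M$ in which every cell has mass at most $8$, and every $u\in M$ is padded with probability at least $1/2$.
\end{lemma}

\begin{proof}
We first show how to split a set $P\subseteq M$ with $\mu(P)>8$. Take $\lfloor2n\,\mu(\{u\})/\mu(P)\rfloor$ copies of $z_u$ for each $u\in P$. The total number $N$ of copies lies in $[n,2n]$. As the solution is diffuse, at most $2n/8\leq N/4$ copies lie within $D$-distance $1/9$ of any given copy. The average squared distance between copies is therefore at least $\frac34\cdot\frac29=\frac16$.

Theorem~\ref{thm:arv} now yields $A_1,A_2\subseteq P$, each of mass at least $\gamma\mu(P)/2$, with $D(A_1,A_2)\geq\Delta$. Here $\Delta=\Theta(1/\sqrt{\log n})$ depends only on $n$, and we may take $\Delta\leq1/2$. Draw $\sigma$ uniformly from $(0,\Delta)$, and split $P$ into $\{v\in P:D(v,A_1)\leq\sigma\}$ and its complement. One part contains $A_1$ and the other contains $A_2$, so both have mass at most $(1-\gamma/2)\mu(P)$.

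Starting from $M$, we split recursively until all cells have mass at most $8$. Since $\mu(M)\leq d$, the depth is at most $k:=\lceil(2/\gamma)\ln(2d)\rceil$. Set $a:=\Delta/(20k)$. A split of the set containing $u$ can separate $u$ from a vertex within distance $5a$ only if $|D(u,A_1)-\sigma|\leq5a$. Given the earlier splits, this has probability at most $10a/\Delta$. So $u$ fails to be padded with probability at most $10ak/\Delta=1/2$.
\end{proof}

\noindent{\bf Algorithm.}
\begin{enumerate}[label=R\arabic*.,ref=R\arabic*,topsep=0.5ex,itemsep=0.5ex]
\item {\bf Cells and cores.} Sample $L:=\lceil\log_2(10d)\rceil$ independent partitions using Lemma~\ref{lem:partition}. The {\em core} $K_Q$ of a cell $Q$ is the set of its vertices that are padded in that partition. Let $\cQ$ be the collection of cells with nonempty cores, treating cells of different partitions as distinct. Let $M_0$ be the set of vertices of $M$ that lie in no core.

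\item\label{step:local} {\bf Local thresholds.} For $Q\in\cQ$, define $h_Q(v):=x_v-D(v,K_Q)$ for all $v\in V$, and
\[
E_Q(\theta):=\{(u,v)\in E:\ u\in Q,\ h_Q(u)\leq\theta<h_Q(v)\}.
\]
Independently for each $Q$, draw $\theta_Q$ uniformly from the values $\theta\in[\frac12-a,\frac12]$ for which $w(E_Q(\theta))\leq32/a$.

\item {\bf Global threshold.} Let $E_0(\theta):=\{(u,v)\in E:u\in M_0,\ x_u\leq\theta<x_v\}$. Choose $\theta_0\in[\frac12+a,\frac12+2a]$ to minimize $w(E_0(\theta_0))$.

\item {\bf Output.} Return $S:=V\setminus T$, where
\[
T:=\{v:x_v>\theta_0\}\ \cup\ \bigcup_{Q\in\cQ}\{v:h_Q(v)>\theta_Q\}.
\]
\end{enumerate}

\paragraph{Analysis.}
We have $x_t=1$ and $h_Q(s)\leq x_s=0$, so $S$ is a cut. For every edge $e=(u,v)$, the triangle inequality and~\eqref{eq:dir} give
\begin{equation}\label{eq:lip}
h_Q(v)-h_Q(u)\leq x_v-x_u+D(u,v)=2y_e.
\end{equation}
We first identify the edges that are cut, and then bound their weight.

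\begin{lemma}\label{lem:which}
Every $e\in\delta(S)$ with $y_e\leq a$ lies in $E_0(\theta_0)$ or in $E_Q(\theta_Q)$ for some $Q\in\cQ$.
\end{lemma}

\begin{proof}
Let $e=(u,v)$, where $u\notin T$ and $v\in T$. In particular, $x_u\leq\theta_0\leq\frac12+2a$.

Suppose first that $h_Q(v)>\theta_Q$ for some $Q$. Since $u\notin T$, we have $h_Q(u)\leq\theta_Q$, so it remains to show that $u\in Q$. By~\eqref{eq:lip}, $h_Q(u)>\theta_Q-2a\geq\frac12-3a$. Hence $x_u>\frac12-3a$, and so $u\in M$. Moreover, $D(u,K_Q)=x_u-h_Q(u)<5a$. The vertices of $K_Q$ are padded, so $u\in Q$.

Otherwise, $x_v>\theta_0$. By~\eqref{eq:dir}, $x_u>\theta_0-a\geq\frac12$, and again $u\in M$. If $u$ were in a core $K_Q$, we would have $h_Q(u)=x_u>\theta_Q$, which would put $u$ in $T$. So $u\in M_0$, and $e\in E_0(\theta_0)$.
\end{proof}

\begin{lemma}\label{lem:global}
With probability at least $9/10$, we have $w(E_0(\theta_0))\leq1/a$.
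\end{lemma}

\begin{proof}
Each vertex of $M$ lies in $M_0$ with probability at most $2^{-L}\leq1/(10d)$. By Markov's inequality, $\mu(M_0)\leq1$ with probability at least $9/10$. By~\eqref{eq:dir}, a uniform $\theta\in[\frac12+a,\frac12+2a]$ puts an edge $e$ with tail in $M_0$ into $E_0(\theta)$ with probability at most $y_e/a$. So the best choice has $w(E_0(\theta_0))\leq\mu(M_0)/a$.
\end{proof}

\begin{lemma}\label{lem:local}
Fix the partitions. Step~\ref{step:local} is well defined, and with probability at least $9/10$, we have $\sum_{Q\in\cQ}w_i(E_Q(\theta_Q))\leq32L/a$ for all $i\in[d]$.
\end{lemma}

\begin{proof}
Let $\theta$ be uniform in $[\frac12-a,\frac12]$. By~\eqref{eq:lip}, we have $\E\,w_i(E_Q(\theta))\leq2\mu_i(Q)/a$. Summing over $i$ gives $\E\,w(E_Q(\theta))\leq16/a$. So the condition in step~\ref{step:local} holds with probability at least $1/2$, and $\E\,w_i(E_Q(\theta_Q))\leq4\mu_i(Q)/a$.

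Fix $i$, and let $Y_Q:=\frac a{32}\,w_i(E_Q(\theta_Q))$. These variables are independent and lie in $[0,1]$. Each vertex is in at most $L$ cells and $\mu_i(V)\leq1$, so $\sum_Q\E Y_Q\leq L/8$. By the Chernoff bound,
\[
\Pr\Bigl[\sum_QY_Q\geq L\Bigr]\leq(\mathrm e/8)^L\leq2^{-L}\leq\frac1{10d}.
\]
A union bound over $i$ completes the proof.
\end{proof}

\begin{proof}[\bf Finishing the proof of Theorem~\ref{thm:round}]
By~\eqref{s2}, the edges with $y_e>a$ have total $w_i$-weight at most $1/a$. Combining this with Lemmas~\ref{lem:which}--\ref{lem:local}, with probability at least $4/5$ we have, for every $i$,
\[
w_i(\delta(S))\leq\frac{32L+2}a=O\bigl(\sqrt{\log n}\,\log^2(2d)\bigr).\qedhere
\]
\end{proof}

\section{Hardness of approximation}\label{sec:hard}

In this section all graphs are undirected. An instance of {\em balanced separator} is an $n$-vertex graph with edge weights $\omega\geq0$ and a probability measure $\pi$ on its vertices. A {\em bisection} is a vertex set $A$ with $\pi(A)=1/2$. The goal is to split the graph into two parts of constant measure, at a cost comparable to that of the cheapest bisection. For the uniform measure, Arora, Rao, and Vazirani~\cite{ARV09} achieve the factor $O(\sqrt{\log n})$.

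\begin{theorem}\label{thm:hard}
Let $\rho\geq1$. Suppose we are given a balanced-separator instance and a number $b>0$ such that some bisection has weight at most $b$. Then we can find a vertex set $Z$ with
\[
1/6\leq\pi(Z)\leq7/12\qquad\text{and}\qquad\omega(\delta(Z))\leq40\rho b,
\]
using at most $n$ calls to a $\rho$-approximation for minimum-norm $s$-$t$ cut. Each call is on a simple undirected graph with at most $N=n^{O(\log2\rho)}\,2^{O(\rho^{3/2})}$ edges, and its norm is an explicit maximum of $O(\rho^{3/2})$ scaled $\Top_\ell$ norms. The remaining work is polynomial in $N$ and the input size.
\end{theorem}

\begin{corollary}\label{cor:sse}
Assume SSEH and $\mathrm P\neq\mathrm{NP}$. Then minimum-norm $s$-$t$ cut has no polynomial-time $\rho$-approximation for any constant $\rho$.
\end{corollary}

\begin{proof}
For constant $\rho$, the procedure of Theorem~\ref{thm:hard} takes polynomial time. Choose $\varepsilon$ in Theorem~\ref{thm:rst} so that $40\rho\varepsilon<\kappa\sqrt\varepsilon$, and run the procedure with $b=\varepsilon$. In case~(i), it finds a set $Z$ with the stated properties. In case~(ii), no such set exists.
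\end{proof}

\begin{corollary}\label{cor:arv}
Suppose minimum-norm $s$-$t$ cut has a quasi-polynomial-time approximation algorithm with ratio $o\bigl(\sqrt{\log m/\log\log m}\bigr)$. Then, in quasi-polynomial time, we can find a cut whose sides both have measure at least $1/6$, and whose weight is $o(\sqrt{\log n})$ times that of the cheapest bisection.
\end{corollary}

\begin{proof}
Let $\rho$ be the worst ratio of the algorithm on graphs with at most $n^{C\log\log n}$ edges, where $C$ is a large constant. Then $\rho=o(\sqrt{\log n})$. So the bound $N$ in Theorem~\ref{thm:hard} is indeed at most $n^{C\log\log n}$ for large $n$. Apply that theorem, trying powers of two for $b$.
\end{proof}

We prove Theorem~\ref{thm:hard} in two steps. Section~\ref{sec:encode} encodes budgets in a norm, and Section~\ref{sec:product} reduces balanced separator to multi-budgeted cut.

\subsection{Encoding budgets in a norm}\label{sec:encode}

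Call a multi-budgeted instance {\em colored} if each edge belongs to one class $i\in[d]$ and has weight zero in all other budgets.

\begin{lemma}\label{lem:converse}
Given $\rho\geq1$ and a colored instance with $m_0$ edges, we can build a minimum-norm instance on a simple graph with $m_0^2(2\rho)^{O(d)}$ edges, whose norm is a maximum of $d$ scaled $\Top_\ell$ norms. If the colored instance has a feasible cut, then any $\rho$-approximate solution of the new instance yields a $5\rho$-feasible cut.
\end{lemma}

\begin{proof}
Let $R:=\lfloor5\rho\rfloor+1$ and $N_i:=m_0R^{2i}$. Obtain $\tilde w$ by rounding each weight up to a multiple of $1/m_0$ and then capping it at $R$. Replace each edge $e$ of class $i$ by $\tilde w_i(e)N_i$ parallel paths of length two, all of whose edges have value $R^{-i}$. Define
\[
f(v):=\max_{i\in[d]}\ \frac{\Top_{RN_i}(v)}{N_iR^{-i}}.
\]
This is a monotone, symmetric norm.

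A feasible cut has $\tilde w_j$-weight at most $2$ for every $j$. It therefore extends to a cut of the new graph that has at most $2N_j$ edges of value $R^{-j}$. Let $v$ be the vector of this cut. To bound $\Top_{RN_i}(v)$, we count all its edges of classes $j\leq i$, and at most $RN_i$ others, each of value at most $R^{-i-1}$. This gives
\[
\Top_{RN_i}(v)\leq\sum_{j\leq i}2m_0R^j+m_0R^i\leq5m_0R^i=5N_iR^{-i}.
\]
So the optimum is at most $5$.

Now take a cut of norm at most $5\rho$, and let $S$ be its restriction to the original vertices. The cut contains at least $\tilde w_i(\delta(S))N_i$ edges of value $R^{-i}$, so its norm is at least $\min\{\tilde w_i(\delta(S)),R\}$. Since $5\rho<R$, we get $\tilde w_i(\delta(S))\leq5\rho$. In particular, no capped edge is cut, and hence $w_i(\delta(S))\leq5\rho$.
\end{proof}

\subsection{From balanced separator to budgets: proof of Theorem~\ref{thm:hard}}\label{sec:product}

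A bisection has only two sides, whereas we need to spread our paths over more than $\rho$ segments. We get the extra room from a Cartesian power. Such powers are known to preserve isoperimetry up to constant factors (see, e.g.,~\cite{HT04}), and we prove the form that we need.

\paragraph{Construction.}
Let $H$ be a graph on vertex set $W$, with edge weights $\omega$ and vertex measure $\pi$. Set
\[
p:=3/5,\qquad g:=\lceil\log_{5/3}(15\rho)\rceil,\qquad q:=2^g=O(\rho^{1.36}).
\]
We build a colored instance with $d=2q-1$ budgets. Its vertices are the pairs $(z,k)$ with $z\in W^g$ and $0\leq k\leq q$. All pairs $(z,0)$ are identified with $s$, and all pairs $(z,q)$ with $t$. We write $\pi(z)=\prod_j\pi(z_j)$, and $z_{-j}$ for $z$ with coordinate $j$ removed.
\begin{itemize}[itemsep=1pt]
\item {\em Path edges.} For $1\leq k\leq q$, join $(z,k-1)$ to $(z,k)$ by an edge of class $k$ and weight $\pi(z)/p^g$.
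\item {\em Joining edges.} Let $1\leq k<q$. Suppose $z$ and $z'$ differ only in coordinate $j$, and $e=z_jz'_j$ is an edge of $H$. Join $(z,k)$ to $(z',k)$ by an edge of class $q+k$ and weight $\pi(z_{-j})\,\omega(e)\cdot\frac2{5b}$.
\end{itemize}
A cut corresponds to functions $F_k:W^g\to\{0,1\}$, where $F_k(z)=1$ if $(z,k)$ is on the side of $t$. Thus $F_0\equiv0$ and $F_q\equiv1$. Let $U_{k,j,z}\subseteq W$ be the set of values of coordinate $j$ that make $F_k$ equal to $1$ when the other coordinates are $z_{-j}$. With $z$ drawn from the product measure, the cut has weight
\begin{equation}\label{eq:loads}
\frac{\Pr[F_{k-1}(z)\neq F_k(z)]}{p^g}\ \text{ in class }k,\qquad\frac2{5b}\sum_{j=1}^g\E_z\,\omega\bigl(\delta(U_{k,j,z})\bigr)\ \text{ in class }q+k.
\end{equation}

\begin{lemma}\label{lem:complete}
If some $A\subseteq W$ has $2/5\leq\pi(A)\leq3/5$ and $\omega(\delta(A))\leq b$, then the instance has a feasible cut.
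\end{lemma}

\begin{proof}
Let $\lambda(z)\in\{0,\ldots,q-1\}$ be the integer whose $j$th most significant bit, out of $g$, indicates whether $z_j\in A$. Set $F_k(z)=1$ exactly when $\lambda(z)<k$. The bits of $\lambda(z)$ are independent, and each takes either value with probability at most $p$. So class $k$ has weight $\Pr[\lambda(z)=k-1]/p^g\leq1$.

Now fix $1\leq k<q$ and $j$. The set $U_{k,j,z}$ is one of $\emptyset$, $W$, $A$ and $W\setminus A$. It is $\emptyset$ or $W$ unless the first $j-1$ bits of $\lambda(z)$ agree with those of $k$, which has probability at most $p^{j-1}$. So class $q+k$ has weight at most $\frac25\sum_jp^{j-1}\leq1$.
\end{proof}

\begin{lemma}\label{lem:sound}
Given a $5\rho$-feasible cut, we can find $U\subseteq W$ with $0<\pi(U)\leq1/2$ and $\omega(\delta(U))\leq\frac{225}4\rho b\,\pi(U)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:loads}, $|\E F_k-\E F_{k-1}|\leq5\rho p^g\leq1/3$ for all $k$. So the first $k$ with $\E F_k\geq1/3$ has $\E F_k\leq2/3$, and $1\leq k<q$. For this $k$, we have $\Var(F_k)\geq2/9$. Write $\bar\pi(U):=\min\{\pi(U),1-\pi(U)\}$. The Efron--Stein inequality, which bounds the variance by the sum of the expected one-coordinate variances, gives
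\[
\frac29\leq\sum_j\E_z\bigl[\pi(U_{k,j,z})\bigl(1-\pi(U_{k,j,z})\bigr)\bigr]\leq\sum_j\E_z\,\bar\pi(U_{k,j,z}).
\]
On the other hand, the budget for class $q+k$ gives $\sum_j\E_z\,\omega(\delta(U_{k,j,z}))\leq\frac{25}2\rho b$. So one of these sets has $\bar\pi>0$ and a ratio of boundary weight to $\bar\pi$ of at most $\frac{25}2\cdot\frac92\,\rho b$. We find it by enumeration, and return it or its complement, whichever has smaller measure.
\end{proof}

\begin{proof}[\bf Finishing the proof of Theorem~\ref{thm:hard}]
We peel off sparse sets, as in~\cite{LR99}. Start with $Z=\emptyset$. While $\pi(Z)<1/6$, let $H$ be the subgraph induced on the vertices outside $Z$, and let $\pi_H$ be $\pi$ renormalized on $H$. The promised bisection, restricted to $H$, has boundary weight at most $b$ and $\pi_H$-measure in $[2/5,3/5]$.

By Lemmas~\ref{lem:complete}, \ref{lem:converse} and~\ref{lem:sound}, one call to the approximation algorithm yields a set $U$ with $0<\pi_H(U)\leq1/2$. Its boundary in $H$ has weight at most
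\[
\tfrac{225}4\rho b\,\pi_H(U)\leq\tfrac{135}2\rho b\,\pi(U).
\]
We add $U$ to $Z$ and repeat. There are at most $n$ iterations, and at the end $\frac16\leq\pi(Z)\leq\frac16+\frac12\cdot\frac56=\frac7{12}$. Every edge of $\delta(Z)$ lies in one of the boundaries above, so $\omega(\delta(Z))\leq\frac{135}2\cdot\frac7{12}\rho b\leq40\rho b$.

Finally, the colored instance has $m_0=n^{O(g)}$ edges and $d=O(\rho^{1.36})$ budgets. Lemma~\ref{lem:converse} therefore produces $n^{O(\log2\rho)}2^{O(\rho^{3/2})}$ edges.
\end{proof}

\appendix
\section{Concavity of the potential: proof of Claim~\ref{clm:concave}}\label{app:concave}

If $y=0$, then $y'=0$ almost surely and both sides vanish. So assume $y>0$. Let $\xi:=x'-x$, $\zeta:=\sqrt{y'}$, and $h:=|\sqrt{y'}-\sqrt y|$. Since $\E y'=y$ and $\E\xi=0$,
\[
\varphi(y,x)-\E\,\varphi(y',x')=\E\Bigl[11\Bigl(y'\ln\frac{y'}y-y'+y\Bigr)+y'\xi^2+2x(y'-y)\xi\Bigr].
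\]
We bound the expression inside the expectation pointwise. The inequality $\ln u\geq1-1/u$, applied to $u=\sqrt{y'/y}$, gives $y'\ln(y'/y)-y'+y\geq h^2$. This also holds when $y'=0$. Next, $|y'-y|\leq h(2\zeta+h)$, and $|x|,|\xi|\leq1$, so
\[
|2x(y'-y)\xi|\leq4\zeta|\xi|h+2h^2\leq\tfrac12\zeta^2\xi^2+10h^2.
\]
The expression is therefore at least $h^2+\frac12\zeta^2\xi^2\geq\frac12(h^2+\zeta^2)\xi^2$. Since $y\leq2(h^2+\zeta^2)$, this is at least $\frac14y\xi^2$. Taking expectations proves the claim.\hfill$\square$

\end{document}
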